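\documentclass[11pt,letterpaper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\aff}{\mathfrak{aff}(1)}
\newcommand{\GA}{\mathrm{GA}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1:} #2\par\smallskip}

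\begin{document}

\title{Jump loci, rigidity and universality for Lie affine foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Lie affine foliations on a closed manifold are rigid as Lie foliations. If $\omega_1,\omega_2$ are the defining one-forms, then rigidity holds exactly when the Morse-Novikov cohomology $H^1_{\omega_2}(M)$ is one-dimensional and $[\omega_2]$ is an isolated point of the first jump locus. We then ask when the second condition is needed. If $\omega_2$ has discrete periods, we prove that it is superfluous in dimension $5$, and that it is not in any higher dimension. From dimension $7$ on, every singularity defined over $\Q$ is the deformation space of a Lie affine foliation, so that rigidity cannot be read off from any fixed finite order of that space. The result in dimension $5$ rests on a description of the fundamental groups of closed $4$-manifolds carrying a nowhere-vanishing closed one-form that is rescaled by a diffeomorphism.
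\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A Lie foliation $(\cF,\omega)$ is called rigid if every smooth deformation of its Maurer-Cartan form $\omega$ can be undone by isotopies and isomorphisms of Lie algebras. El Kacimi Alaoui, Guasp and Nicolau \cite{EGN} proved that on a closed manifold $M$, this happens whenever a certain cohomology group $H^1(\cA)$ is zero. We are concerned with \emph{Lie affine foliations}, whose model is the non-abelian Lie algebra $\aff$ of dimension two. Here $\omega$ amounts to two pointwise independent one-forms with
\begin{equation}\label{eq:MC}
d\omega_1=\omega_2\wedge\omega_1,\qquad d\omega_2=0.
\end{equation}
Thus $\omega_1$ has a class in the Morse-Novikov cohomology $H^\bullet_{\omega_2}(M)$, which is computed with the differential $d_{\omega_2}=d-\omega_2\wedge\bullet$.

The closest earlier work is that of Geudens \cite{Geudens}. He showed that $H^1(\cA)=0$ if and only if $H^1_{\omega_2}(M)=\R[\omega_1]$ and $\bullet\wedge[\omega_1]:H^1(M)\to H^2_{\omega_2}(M)$ is injective. He applied this to \emph{model Lie affine foliations}, which live on the mapping torus $\T_\varphi$ of a diffeomorphism $\varphi$ of a closed connected manifold $L$. They are given by
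\begin{equation}\label{eq:model}
\omega_1=e^{-\lambda t}\alpha,\qquad \omega_2=-\lambda\,dt,
\end{equation}
where $\alpha\in\Omega^1(L)$ is closed and nowhere-vanishing, $\varphi^*\alpha=e^\lambda\alpha$ and $\lambda\neq0$. By \cite[Cor.~C]{Geudens}, such a foliation is rigid if both of the following hold:
\begin{enumerate}
\item[(C1)] $e^\lambda$ is an algebraically simple eigenvalue of $\varphi^*$ on $H^1(L)$;
\item[(C2)] $\bullet\wedge[\alpha]$ is injective on the $\varphi^*$-invariant part of $H^1(L)$.
\end{enumerate}
Together with the normal forms of \cite{Caron} and \cite{MT}, this gave him the rigidity of all Lie affine foliations on closed orientable manifolds of dimension $3$ and $4$. He also exhibited a non-rigid example in dimension $5$. The preprint \cite{Ndiaye} considers dimension $5$ as well, but it addresses homogeneity rather than rigidity, and we do not use it.

\bigskip

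The criteria above are sufficient but not necessary. In Section~\ref{sec:one} we find the exact one. It involves the \emph{jump locus}
\[
\cV(M):=\{[\theta]\in H^1(M;\R):\ H^1_\theta(M)\neq0\}.
\]

\medskip\noindent\textbf{Theorem A.}
\emph{A Lie affine foliation $(\cF,\omega)$ on a closed connected manifold $M$ is rigid if and only if $\dim H^1_{\omega_2}(M)=1$ and $[\omega_2]$ is an isolated point of $\cV(M)$.}
\medskip

The proof follows the Ehresmann-Thurston principle, according to which a geometric structure deforms as its holonomy does \cite{Goldman}. As first consequences, we remove orientability from the result in dimensions $3$ and $4$ (Cor.~\ref{cor:low}), and we replace (C1) by a weaker condition which is also necessary (Prop.~\ref{prop:geom}). This produces a rigid foliation in dimension $5$ with $H^1(\cA)\neq0$ (Ex.~\ref{ex:jordan}).

\bigskip

The main work in this paper is to understand the second condition in Theorem~A, which is non-linear. In Section~\ref{sec:two} we show that for model foliations it can be discarded in dimension $5$. These are precisely the foliations for which $\omega_2$ has discrete periods (Lemma~\ref{lem:model}).

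\medskip\noindent\textbf{Theorem B.}
\emph{Let $(\cF,\omega)$ be a Lie affine foliation on a closed connected $5$-manifold $M$. Suppose that $\omega_2$ has discrete periods, or that $b_1(M)\leq2$. Then
\[
(\cF,\omega)\text{ is rigid}\iff \dim H^1_{\omega_2}(M)=1.
\]
This equivalence fails in every dimension $n\geq6$, even for model foliations satisfying \textup{(C1)}.}
\medskip

So a model foliation in dimension $5$ is rigid exactly when the $e^\lambda$-eigenspace of $\varphi^*$ on $H^1(L)$ is a line. No normal form is needed. Instead, we combine a theorem of Bergman on invariant ideals \cite{Bergman} with the fibering criterion of Friedl and Vidussi \cite{FV}, and find that $\pi_1(L)$ is virtually polycyclic or virtually the product of $\Z^2$ and a surface group (Prop.~\ref{prop:four}).

\bigskip

Section~\ref{sec:three} treats higher dimensions. We attach to $(\cF,\omega)$ a real analytic germ $\Def(\omega)$, the space of deformations of its holonomy. Its Zariski tangent space is $H^1(\cA)$, and the foliation is rigid exactly when the base point is isolated among the real points.

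\medskip\noindent\textbf{Theorem C.}
\emph{Let $n\geq7$, and let $f_1,\dots,f_l\in\Z[x_1,\dots,x_k]$ vanish at the origin. There is a model Lie affine foliation on a closed connected orientable $n$-manifold which satisfies \textup{(C1)}, and for which $\Def(\omega)$ is isomorphic to the germ at $0$ of the (possibly non-reduced) analytic space $\{f_1=\dots=f_l=0\}$.}
\medskip

In particular, $H^1(\cA)$ can be arbitrarily large for a rigid foliation, and a rigid and a non-rigid foliation can have deformation spaces that agree to any prescribed order (Cor.~\ref{cor:order}).

Theorem~C is an instance of Murphy's law in the sense of Vakil \cite{Vakil}. Such statements are known for representation varieties \cite{KM}, and for the jump loci of arbitrary finite complexes \cite{Wang}. The point here is to obtain one on manifolds of a fixed dimension that carry a Lie affine foliation. We borrow three ideas. Surgery on solvable Lie foliations goes back to Meigniez \cite{Meigniez}. Sums along tori, prepared by blowing up, are modeled on Gompf's construction \cite{Gompf}. The reduction of polynomial equations to elementary ones is in the tradition of von Staudt and Mn\"ev.

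Two questions are not settled here. We do not know whether the equivalence in Theorem~B persists in dimension $5$ when $\omega_2$ has dense periods and $b_1(M)\geq3$; for those foliations we only have Theorem~A. Nor do we know whether Theorem~C holds for $n=6$.

\section{Jump loci and rigidity}\label{sec:one}

In this section we prove Theorem~A and draw its first consequences.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{Throughout, $M$ is a closed connected manifold, not necessarily orientable, with fundamental group $\pi$. It carries a Lie affine foliation $(\cF,\omega)$ given by forms $\omega_1,\omega_2$ as in \eqref{eq:MC}.}}

\subsection{Preliminaries}
We write $\omega=\omega_1e_1+\omega_2e_2$, where $[e_1,e_2]=e_1$. The following notions are those of \cite{EGN} and \cite{Geudens}.

\begin{defi}
A \emph{deformation} of $(\cF,\omega)$ is a smooth family of non-singular Maurer-Cartan forms $\omega(s)$ with $\omega(0)=\omega$, taking values in a smooth family of Lie algebras $\mathfrak g_s$. It is \emph{trivial} if, for small $s$, there are an isotopy $\phi_s$ and isomorphisms $\nu_s:\aff\to\mathfrak g_s$, both starting at the identity, with $\phi_s^*\omega(s)=\nu_s\circ\omega$. The foliation is \emph{rigid} if all its deformations are trivial.
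\end{defi}

Write the bracket of $\mathfrak g_s$ as $[e_1,e_2]_s=p_se_1+q_se_2$. For small $s$, the assignment $e_1\mapsto p_se_1+q_se_2$, $e_2\mapsto e_2/p_s$ is an isomorphism $\aff\to\mathfrak g_s$. We may therefore assume that $\mathfrak g_s=\aff$ in all deformations. The automorphisms of $\aff$ act by
\begin{equation}\label{eq:aut}
(\omega_1,\omega_2)\mapsto(c\,\omega_1+c'\omega_2,\ \omega_2),\qquad c\neq0.
\end{equation}

We will use three facts from \cite{Geudens}. First, $[\omega_2]\neq0$, and hence $H^0_{\omega_2}(M)=0$. Second, $[\omega_1]\neq0$ in $H^1_{\omega_2}(M)$, because an equality $\omega_1=dg-g\omega_2$ would violate independence at a critical point of $g$. In particular $[\omega_2]\in\cV(M)$. Third, \cite[Prop.~A]{Geudens} gives
\begin{equation}\label{eq:wang}
H^1_{c\,dt}(\T_\varphi)\cong\ker\big(\varphi^*-e^{-c}:H^1(L)\to H^1(L)\big)\qquad(c\neq0).
\end{equation}

\subsection{The deformation space}\label{subsec:def}
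Let $\GA$ be the group of maps $x\mapsto mx+b$ of $\R$ with $m>0$. By \eqref{eq:MC}, there are functions $u,v$ on the universal cover $\widetilde M$ with $\omega_2=du$ and $\omega_1=e^u\,dv$. For $\gamma\in\pi$, they satisfy
\begin{equation}\label{eq:hol}
u\circ\gamma=u-\log\chi(\gamma),\qquad v\circ\gamma=h(\gamma)\circ v,
\end{equation}
where $h(\gamma)x=\chi(\gamma)x+z(\gamma)$. The homomorphism $h:\pi\to\GA$ is the \emph{holonomy}, and $\chi=\exp(-\int\omega_2)$ is its \emph{linear part}. The map $z$ is a cocycle with values in the $\pi$-module $\R_\chi$. Its class corresponds to $[\omega_1]$ under the de Rham isomorphism $H^1_{\omega_2}(M)\cong H^1(\pi;\R_\chi)$.

Other choices of $u$ and $v$ conjugate $h$ by an affine map. So does the substitution \eqref{eq:aut}, which replaces $v$ by $cv-c'e^{-u}$. Hence the affine conjugacy class of the holonomy is constant along a trivial deformation.

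Fix $\tau\in\pi$ with $\chi(\tau)\neq1$, and normalize $v$ so that $h(\tau)$ fixes $0$. Since $z\neq0$, some commutator $\gamma_0=[\tau,\gamma]$ is sent by $h$ to a non-trivial translation. Consider the real algebraic space
\[
\cR:=\{\rho\in\Hom(\pi,\GA):\ \rho(\tau)0=0,\ \ \rho(\gamma_0)=h(\gamma_0)\},
\]
with the scheme structure given by these equations and a finite presentation of $\pi$.

\begin{defi}
The \emph{deformation space} $\Def(\omega)$ is the analytic germ of $\cR$ at $h$.
\end{defi}

Distinct points of $\cR$ near $h$ are not conjugate, since a conjugating map must fix $0$ and commute with $h(\gamma_0)$. More generally, let $R$ be a local real analytic algebra. Each homomorphism $\pi\to\GA(R)$ that reduces to $h$ is carried into $\cR$ by a unique conjugation that reduces to the identity. So $\Def(\omega)$ represents the functor of lifts of $h$ up to conjugation, and does not depend on $\tau$ or $\gamma_0$. Its Zariski tangent space is $H^1(\pi;\aff_{\mathrm{Ad}\,h})$. This group is isomorphic to $H^1(\cA)$. Indeed, \cite[\S2.2]{Geudens} computes $H^1(\cA)$ by a mapping cone which is, up to signs, the de Rham complex of the flat connection $d+\mathrm{ad}\,\omega$.

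For a character $\chi':\pi\to\R_{>0}$ with $\chi'(\tau)\neq1$, let $Z_{\chi'}$ be the space of cocycles $\pi\to\R_{\chi'}$ that vanish at $\tau$. Every cohomology class has exactly one such representative, so $Z_{\chi'}\cong H^1(\pi;\R_{\chi'})$. The real points of $\cR$ near $h$ are thus the pairs
\begin{equation}\label{eq:pairs}
(\chi',z')\quad\text{with}\quad z'\in Z_{\chi'}\quad\text{and}\quad z'(\gamma_0)=z(\gamma_0).
\end{equation}
In particular, those with $\chi'=\chi$ form an affine space of dimension $\dim H^1_{\omega_2}(M)-1$.

\begin{lemma}\label{lem:realize}
Every smooth path $\rho_s$ in $\Hom(\pi,\GA)$ with $\rho_0=h$ is, for small $s$, the holonomy of a deformation of $(\cF,\omega)$.
\end{lemma}
\begin{proof}
Let $\chi_s$ be the linear part of $\rho_s$. Take $\kappa\in C_c^\infty(\widetilde M)$ with $\sum_{\gamma\in\pi}\kappa\circ\gamma=1$, and put
\[
u_s=\sum_\gamma(\kappa\circ\gamma)\cdot\big(u\circ\gamma+\log\chi_s(\gamma)\big),\qquad
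v_s=\sum_\gamma(\kappa\circ\gamma)\cdot\big(\rho_s(\gamma)^{-1}\circ v\circ\gamma\big).
\]
Then $(u_0,v_0)=(u,v)$. Affine maps commute with affine combinations, so $(u_s,v_s)$ satisfies \eqref{eq:hol} for $\rho_s$. Hence $e^{u_s}dv_s$ and $du_s$ descend to $M$ and solve \eqref{eq:MC}. By compactness they are pointwise independent for small $s$.
\end{proof}

\subsection{A necessary and sufficient condition}
The next statement contains Theorem~A.

\begin{thm}\label{thm:A}
The following are equivalent:
\begin{enumerate}[(a)]
\item $(\cF,\omega)$ is rigid;
\item $h$ is isolated among the real points of $\cR$;
\item $\dim H^1_{\omega_2}(M)=1$ and $[\omega_2]$ is isolated in $\cV(M)$.
\end{enumerate}
\end{thm}
\begin{proof}
(a)$\Rightarrow$(b). Suppose that $h$ is not isolated. The curve selection lemma \cite[Lemma~3.1]{Milnor} gives a real analytic arc $\rho_s\in\cR$, $s\geq 0$, with $\rho_0=h$ and $\rho_s\neq h$ for $s>0$. By analyticity it extends to small negative $s$ inside $\cR$. Lemma~\ref{lem:realize} turns it into a deformation. This deformation is non-trivial, because $\rho_s$ is not conjugate to $h$ for small $s>0$.

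(b)$\Rightarrow$(c). By \eqref{eq:pairs}, we must have $Z_\chi=\R z$. If $[\omega_2]$ were not isolated in $\cV(M)$, there would be characters $\chi_n\neq\chi$ converging to $\chi$ and non-zero cocycles $z_n\in Z_{\chi_n}$. Scale $z_n$ to have supremum norm $1$ on a finite generating set. A subsequence converges to a non-zero element of $Z_\chi=\R z$. Scaling again, we get $z_n(\gamma_0)=z(\gamma_0)$ and $z_n\to z$. This contradicts (b).

(c)$\Rightarrow$(a). Let $\omega(s)$ be a deformation. The path $[\omega_2(s)]$ lies in $\cV(M)$, so it is constant for small $s$. Write $\omega_2(s)=\omega_2+df_s$, with $f_s$ smooth in $s$ and $f_0=0$. Then $e^{-f_s}\omega_1(s)$ is $d_{\omega_2}$-closed. The map $(c,g)\mapsto c\,\omega_1+d_{\omega_2}g$ is a continuous linear bijection from $\R\oplus C^\infty(M)$ onto the Fr\'echet space of $d_{\omega_2}$-closed one-forms, so its inverse is continuous. Therefore
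\[
\omega_1(s)=e^{f_s}\big(c_s\omega_1+d_{\omega_2}g_s\big),
\]
with $c_s,g_s$ smooth in $s$, $c_0=1$ and $g_0=0$. Using \eqref{eq:aut}, we may assume that $c_s=1$. Differentiation gives
\[
\dot\omega_2(s)=d\dot f_s,\qquad \dot\omega_1(s)=\dot f_s\,\omega_1(s)+d_{\omega_2(s)}\big(e^{f_s}\dot g_s\big).
\]
We finish with Moser's method. By \eqref{eq:MC}, any vector field $X$ satisfies
\[
\mathcal L_X\omega_2(s)=d\big(\iota_X\omega_2(s)\big),\qquad
\mathcal L_X\omega_1(s)=\big(\iota_X\omega_2(s)\big)\,\omega_1(s)+d_{\omega_2(s)}\big(\iota_X\omega_1(s)\big).
\]
Since $\omega(s)$ is non-singular, there is a smooth family $X_s$ with $\iota_{X_s}\omega_2(s)=-\dot f_s$ and $\iota_{X_s}\omega_1(s)=-e^{f_s}\dot g_s$. Then $\mathcal L_{X_s}\omega(s)=-\dot\omega(s)$, and the flow $\phi_s$ of $X_s$ satisfies $\phi_s^*\omega(s)=\omega$.
\end{proof}

\begin{remark}\label{rem:moving}
Suppose that $\dim H^1_{\omega_2}(M)=1$ and that $(\cF,\omega)$ is not rigid. Then $h$ is the only point of $\cR$ with linear part $\chi$. So the first part of the proof yields a deformation with $[\omega_2(s)]\neq[\omega_2]$ for all $s>0$.
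\end{remark}

\begin{cor}\label{cor:low}
If the pullback of $(\cF,\omega)$ to a connected finite cover is rigid, then so is $(\cF,\omega)$. Consequently, every Lie affine foliation on a closed connected manifold of dimension $3$ or $4$ is rigid, whether or not the manifold is orientable.
\end{cor}
\begin{proof}
By transfer, pullback to a finite cover is injective on $H^1(M)$ and on each $H^1_\theta(M)$. Hence condition (c) descends. Now apply \cite[Cor.~D]{Geudens} to the orientation cover.
\end{proof}

\subsection{Model Lie affine foliations}
Our convention for mapping tori is $\T_\varphi=(L\times\R)/\big((x,t)\sim(\varphi(x),t+1)\big)$.

\begin{lemma}\label{lem:model}
If the period group of $\omega_2$ is $\lambda\Z$, then some diffeomorphism $\T_\varphi\to M$ pulls $\omega_1,\omega_2$ back to the forms \eqref{eq:model}.
\end{lemma}
\begin{proof}
Integrating $\omega_2$ gives a fibration $M\to\R/\lambda\Z$ with connected fiber $L$. The form $\alpha=\omega_1|_L$ is closed and nowhere-vanishing. Choose a vector field $V$ with $\omega_1(V)=0$ and $\omega_2(V)=1$. Its flow satisfies $\phi_s^*\omega_2=\omega_2$ and $\phi_s^*\omega_1=e^s\omega_1$. Take $\varphi=\phi_\lambda|_L$ and the map $(x,t)\mapsto\phi_{-\lambda t}(x)$.
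\end{proof}

\begin{prop}\label{prop:geom}
A model Lie affine foliation satisfying \textup{(C2)} is rigid if and only if the eigenvalue $e^\lambda$ of $\varphi^*$ on $H^1(L)$ has geometric multiplicity one.
\end{prop}
\begin{proof}
By \eqref{eq:wang}, this multiplicity is $\dim H^1_{\omega_2}(\T_\varphi)$, so the condition is necessary. Suppose that it holds and that the foliation is not rigid. Take a deformation as in Rem.~\ref{rem:moving}, and let $\alpha_s,\theta_s$ be the restrictions of $\omega_1(s),\omega_2(s)$ to $L\times\{0\}$. The class $[\theta_s]$ is $\varphi^*$-invariant. It is non-zero for small $s>0$. Otherwise $[\omega_2(s)]=c[dt]$ with $c\neq-\lambda$ arbitrarily close to $-\lambda$, and $e^{-c}$ would be an eigenvalue of $\varphi^*$ by \eqref{eq:wang}.

Fix a metric on $L$. Since $\theta_0=0$, we can write $\theta_s=\varepsilon_s\beta_s+df_s$, where $\varepsilon_s>0$, the form $\beta_s$ is harmonic of norm one, and $f_s\to0$ uniformly. Then
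\[
\beta_s\wedge e^{-f_s}\alpha_s=\varepsilon_s^{-1}\,d\big(e^{-f_s}\alpha_s\big).
\]
Along some sequence $s\to0$, the forms $\beta_s$ converge to a form $\beta$ whose class is non-zero and $\varphi^*$-invariant. Being a uniform limit of exact forms, the closed form $\beta\wedge\alpha$ is exact. This contradicts (C2).
\end{proof}

The following data will serve in all our examples:
\begin{equation}\label{eq:cat}
T=\R^2/\Z^2,\qquad A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad \mu_0=\frac{3+\sqrt5}{2}.
\end{equation}
We also fix a non-zero linear form $a:\R^2\to\R$ with $a\circ A=\mu_0a$.

\begin{ex}\label{ex:jordan}
On $L=T\times T$, take $\varphi(y_0,y_1)=(Ay_0,\,y_0+Ay_1)$ and $\alpha=d\big(a(y_0)\big)$. The eigenvalue $\mu_0$ has geometric multiplicity one and algebraic multiplicity two, and $1$ is not an eigenvalue. By Prop.~\ref{prop:geom}, the model foliation on the $5$-manifold $\T_\varphi$ is rigid. However, $H^1(\cA)\neq0$. Indeed, the formulas
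\[
\rho(\tau)x=(\mu_0+\varepsilon)x,\qquad \rho(y_0,y_1)x=x+a(y_0)+\varepsilon\,a(y_1)
\]
define a representation of $\pi=\Z^4\rtimes_\varphi\langle\tau\rangle$ over $\R[\varepsilon]/(\varepsilon^2)$. It lifts $h$ and has a different linear part. So the rigidity theorem of \cite{EGN} has no converse.
\end{ex}

\section{Rigidity of Lie affine foliations on \texorpdfstring{$5$}{5}-manifolds}\label{sec:two}

This section proves the equivalence in Theorem~B. We will find a normal subgroup of $\pi$ which prevents the linear part of the holonomy from moving, by way of the next lemma.

\begin{lemma}\label{lem:normal}
Suppose that $\pi$ has a virtually polycyclic normal subgroup $P$ with $h(P)\neq1$. Then every $\rho\in\Hom(\pi,\GA)$ close enough to $h$ has linear part $\chi$.
\end{lemma}
\begin{proof}
The group $Q=P\cap[\pi,\pi]$ is finitely generated and normal in $\pi$. As $h(\pi)$ contains a non-trivial translation and a non-trivial homothety, its center is trivial. Hence $h([P,\pi])\neq1$, and so $h(Q)\neq1$. If $\rho=(\chi',z')$ is close to $h$, then $z'|_Q$ is a non-zero element of the finite dimensional space $\Hom(Q,\R)$, and
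\[
z'(\gamma q\gamma^{-1})=\chi'(\gamma)z'(q)\qquad(\gamma\in\pi,\ q\in Q).
\]
Thus $\chi'(\gamma)$ is one of the finitely many eigenvalues of $\gamma$ on $\Hom(Q,\R)$. Apply this to a finite set of generators $\gamma$.
\end{proof}

\subsection{Results from the literature}
We identify a closed one-form with its period homomorphism. The first result is Tischler's theorem \cite{Tischler}. In its proof one approximates $[\alpha]$ by a rational class, and we take this class in the rational subspace of classes that vanish on $\ker\alpha$.

\begin{thm}\label{thm:tischler}
Let $\alpha$ be a nowhere-vanishing closed one-form on a closed connected manifold $L$. There is a fibration $L\to S^1$ with connected fiber $Y$ such that $\pi_1(Y)$ contains $\ker\big(\alpha:\pi_1(L)\to\R\big)$.
\end{thm}

\begin{thm}[{Bergman \cite[Thm.~1]{Bergman}}]\label{thm:bergman}
Let $H$ be a free abelian group of finite rank, and $\phi$ an automorphism all of whose positive powers act irreducibly on $H\otimes\Q$. Then every non-zero $\phi$-invariant ideal of $\Q[H]$ has finite codimension.
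\end{thm}

\begin{thm}[{Friedl-Vidussi \cite[Thm.~1.1]{FV}}]\label{thm:FV}
Let $Y$ be a closed connected orientable $3$-manifold, and let $\psi:\pi_1(Y)\to\Z$ be an epimorphism that is not induced by a fibration over $S^1$. Then there is a normal subgroup $K_1\subset\pi_1(Y)$ of finite index such that $H_1(K_1\cap\ker\psi;\Q)$ is infinite dimensional.
\end{thm}

In \cite{FV}, the conclusion is that the Alexander polynomial twisted by $\pi_1(Y)/K_1$ vanishes, i.e.\ that the twisted Alexander module is not torsion. By Shapiro's lemma, that module is a finite sum of copies of $H_1(K_1\cap\ker\psi)$, which gives the form above.

\begin{thm}[Birman-Lubotzky-McCarthy \cite{BLM}]\label{thm:BLM}
Let $\Sigma$ be a closed orientable surface of genus at least $2$. Every solvable subgroup of $\Out(\pi_1(\Sigma))$ is virtually abelian.
\end{thm}

For such $\Sigma$, we also recall that $\pi_1(\Sigma)$ has trivial center, and that its non-trivial normal subgroups of infinite index are free of infinite rank.

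\subsection{Rescaled one-forms on \texorpdfstring{$4$}{4}-manifolds}

\begin{prop}\label{prop:four}
Let $L$ be a closed connected $4$-manifold with a nowhere-vanishing closed one-form $\alpha$. Assume that $\varphi^*[\alpha]=\mu[\alpha]$ for a diffeomorphism $\varphi$ and a positive number $\mu\neq1$. Then $G=\pi_1(L)$ is virtually polycyclic, or it has a subgroup of finite index isomorphic to $\Z^2\times\pi_1(\Sigma)$, with $\Sigma$ a closed orientable surface of genus at least $2$.
\end{prop}

\begin{proof}
The conclusion concerns $G$ only, and only up to finite index. We are therefore free to change $\alpha$ and $\varphi$, and to pass to the orientation cover. So let $L$ be orientable.

\step{1}{We may assume that $H=\alpha(G)$ has rank $k\geq2$, and that all positive powers of $\mu$ act irreducibly on $H\otimes\Q$.}

As $\varphi^*$ is an automorphism of the lattice $H^1(L;\Z)$, the number $\mu$ is an algebraic unit. Replace $\varphi$ by a power for which the degree of $\mu$ is minimal. Then $\Q(\mu^m)=\Q(\mu)$ for all $m\geq1$. The $\mu$-eigenspace of $\varphi^*$ is defined over $\Q(\mu)$, so classes with periods in $\Q(\mu)$ are dense in it. Adding a small closed form to $\alpha$, we achieve $H\subset\Q(\mu)$. Since $\mu H=H\neq0$, we get $H\otimes\Q=\Q(\mu)$. This field has degree $k\geq2$, because the only positive rational unit is $1$.

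\medskip
Let $\phi$ be an automorphism of $G$ induced by $\varphi$, so that $\alpha\circ\phi=\mu\alpha$, and let $N=\ker\alpha\subset G$. By Thm.~\ref{thm:tischler}, we have $G=K\rtimes\Z$ with $N\subset K=\pi_1(Y)$, for a closed connected orientable $3$-manifold $Y$. Note that $K/N\cong\Z^{k-1}$.

\step{2}{For each characteristic subgroup $K'\subset K$ of finite index, $H_1(N\cap K';\Q)$ is finite dimensional.}

The subgroup $G'=K'\rtimes\Z$ has finite index in $G$, so $\phi^m(G')=G'$ for some $m\geq1$. Put $N'=N\cap K'=N\cap G'$. Then $H'=G'/N'$ has finite index in $H$, and $H'=H_0'\times\Z$ with $H_0'=K'/N'$. Conjugation makes $W=H_1(N';\Q)$ a module over $\Q[H']$. The automorphism $\phi^m$ acts on $W$, semilinearly with respect to multiplication by $\mu^m$ on $H'$. Hence the annihilator $I$ of $W$ is invariant under $\mu^m$.

Since $K'$ is finitely generated and $H_0'$ is finitely presented, $W$ is finitely generated already over $\Q[H_0']$. By the Cayley-Hamilton theorem, a generator of the factor $\Z$ satisfies a monic equation over $\Q[H_0']$ when acting on $W$. So $I\neq0$. By Thm.~\ref{thm:bergman}, the algebra $\Q[H']/I$ is finite dimensional, and so is the finitely generated module $W$.

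\step{3}{Every epimorphism $\psi:K\to K/N\to\Z$ is induced by a fibration of $Y$.}

Let $K_1\subset K$ be normal of finite index, and put $E=K_1\cap\ker\psi$. Choose a characteristic subgroup $K'\subset K$ of finite index inside $K_1$. Then $N'=N\cap K'$ is normal in $E$. The quotient $E/N'$ embeds in $K/N\times K/K'$, so it is finitely generated. By Step~2 and the exact sequence
\[
H_1(N';\Q)\to H_1(E;\Q)\to H_1(E/N';\Q),
\]
the space $H_1(E;\Q)$ is finite dimensional. Now Thm.~\ref{thm:FV} applies.

\step{4}{Conclusion.}

Since $k\geq2$, such a $\psi$ exists. Its kernel is the fundamental group of a closed orientable surface $\Sigma$. If $\Sigma$ has genus at most $1$, then $G$ is polycyclic. Suppose that the genus is at least $2$. We have $\pi_1(\Sigma)/N\cong\Z^{k-2}$. If $k>2$, then $N$ is free of infinite rank, contrary to Step~2 with $K'=K$. Thus $k=2$ and $N=\pi_1(\Sigma)$.

The group $G\rtimes_\phi\Z$ acts on $N$ by conjugation. This yields a homomorphism
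\[
H\rtimes_\mu\Z\to\Out(N),
\]
whose image is virtually abelian by Thm.~\ref{thm:BLM}. So for some $m\geq1$, the subgroup $mH\rtimes m\Z$ has abelian image. Taking commutators, we see that $(\mu^m-1)mH$ acts trivially, and this subgroup has finite index in $H\cong\Z^2$. Let $C$ be the centralizer of $N$ in $G$. As $N$ has trivial center, $C$ maps isomorphically onto the kernel of $H\to\Out(N)$. Therefore $C\cong\Z^2$, and $C\times N$ has finite index in $G$.
\end{proof}

\subsection{The rigidity criterion}

\begin{prop}\label{prop:linear}
If $\dim M=5$ and $\omega_2$ has discrete periods, then every $\rho\in\Hom(\pi,\GA)$ close enough to $h$ has linear part $\chi$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:model}, the foliation is a model foliation. The group $G=\pi_1(L)$ is normal in $\pi$, and $h$ sends $g\in G$ to the translation by $\alpha(g)$. We need a subgroup $P$ as in Lemma~\ref{lem:normal}. If $G$ is virtually polycyclic, take $P=G$.

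Otherwise, Prop.~\ref{prop:four} gives a characteristic subgroup $G_0\subset G$ of finite index contained in $\Z^2\times\pi_1(\Sigma)$. Its center is $P=G_0\cap\Z^2$, which is normal in $\pi$, and $G_0/P$ is a surface group of genus at least $2$. Suppose that $\alpha$ vanishes on $P$. Let $Y$ be a fiber as in Thm.~\ref{thm:tischler}. Then $G_0\cap\pi_1(Y)$ is finitely generated and contains $P$. Its image in $G_0/P$ is a finitely generated normal subgroup with quotient $\Z$, which is impossible. So $h(P)\neq1$.
\end{proof}

\begin{thm}\label{thm:five}
Let $\dim M=5$, and suppose that $\omega_2$ has discrete periods or that $b_1(M)\leq2$. Then $(\cF,\omega)$ is rigid if and only if $\dim H^1_{\omega_2}(M)=1$.
\end{thm}
\begin{proof}
Necessity is part of Thm.~\ref{thm:A}. Suppose that $\dim H^1_{\omega_2}(M)=1$ and that the foliation is not rigid. Take a deformation as in Rem.~\ref{rem:moving}, so that the path $\xi_s=[\omega_2(s)]$ is not constant. If some $\xi_{s_0}$ had discrete periods, then the closed set $\{s:\xi_s=\xi_{s_0}\}$ would be open by Prop.~\ref{prop:linear}, and the path would be constant. So no $\xi_s$ has discrete periods. This settles the first case, as well as the case $b_1(M)=1$.

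Let $b_1(M)=2$. The direction of $\xi_s$ is never rational, so it is constant. Hence $\cV(M)$ contains a segment of a line through $0$ of irrational slope. Away from $0$, the set $\cV(M)$ is defined by the vanishing of Laurent polynomials in the two coordinates of the character $e^{-\xi}$, namely minors of the linear system that defines cocycles. A Laurent polynomial that vanishes on such a segment is zero, because distinct monomials restrict to distinct exponential functions. Thus $\cV(M)$ contains every non-zero class. But $M$ is a mapping torus by Thm.~\ref{thm:tischler}, and \eqref{eq:wang} shows that only finitely many classes $c[dt]$ lie in $\cV(M)$. This is a contradiction.
\end{proof}

\section{Higher dimensional manifolds}\label{sec:three}

We now complete the proof of Theorem~B and prove Theorem~C. All the foliations in this section are pulled back from one $3$-manifold.

\subsection{Sums over a fixed base}
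Recall $T,A,\mu_0$ and $a$ from \eqref{eq:cat}. For $r\geq1$, let $B_r$ be the mapping torus of $A\times\dots\times A$ on the product of $r$ copies of $T$. Its fundamental group is
\[
\Gamma_r=\Lambda_r\rtimes\langle\tau\rangle,\qquad\Lambda_r=(\Z^2)^r.
\]
We write points of the product, and elements of $\Lambda_r$, as $(y_0,\dots,y_{r-1})$. Projection to $y_0$ is a submersion from $B_r$ to $B:=B_1$. The shear $\sigma(y_0,y_1)=(y_0,y_1+y_0)$ defines a diffeomorphism of $B_2$ over $B$.

The manifold $B$ carries the model foliation with $\alpha=da$ and $e^\lambda=\mu_0$. Let $M$ be closed and connected, and let $p:M\to B$ be a submersion that is onto on fundamental groups. Pulling back the two forms gives a Lie affine foliation on $M$, whose holonomy factors through $p_*$. By Lemma~\ref{lem:model}, it is a model foliation with $e^\lambda=\mu_0$.

We construct such submersions as follows. Let $W$ be a closed oriented manifold, possibly disconnected, with a submersion $p:W\to B$. A \emph{port} is a closed connected orientable submanifold on which $p$ is still a submersion. Suppose given disjoint ports $S,S'$, a diffeomorphism $S\to S'$ over $B$, and an isomorphism of normal bundles covering it. Using the exponential maps of the fibers of $p$, choose tubular neighborhoods in which $p$ is constant on the normal discs. Remove $S$ and $S'$, and identify the punctured neighborhoods by the given isomorphism followed by a reversal of the radial coordinate. Then $p$ descends to a submersion on the resulting closed manifold, which we call the \emph{sum} along $S$ and $S'$. If the normal bundle has a trivial line summand, then a reflection in it allows us to make the sum oriented.

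When applying van Kampen's theorem to a sum, we take all base points and connecting paths in the fiber over the base point $[(0,0)]\in B$. The stable letters then lie in $\ker p_*$, so that they have trivial holonomy.

\begin{lemma}\label{lem:reps}
Let $R$ be a local real analytic algebra with maximal ideal $\mathfrak m$. Consider the homomorphisms $\rho:\Gamma_r\to\GA(R)$ that lift the holonomy of $B_r$ and satisfy $\rho(\tau)0=0$. They are exactly the homomorphisms $\rho_c$ given by
\[
\rho_c(\tau)x=\mu_0x,\qquad\rho_c(y_0,\dots,y_{r-1})x=x+\sum_ic_i\,a(y_i),
\]
where $c\in R^r$ and $c\equiv(1,0,\dots,0)$ modulo $\mathfrak m$. An element of $\GA(R)$ commutes with $\rho_c(\tau)$ if and only if it is a homothety $x\mapsto mx$, and then it conjugates $\rho_c$ to $\rho_{mc}$. In particular, the centralizer of $\rho_c$ is trivial.
\end{lemma}
\begin{proof}
Since $A-I$ is invertible over $\Z$, we have $\Lambda_r\subset[\Gamma_r,\Gamma_r]$. So $\rho$ acts on $\Lambda_r$ by translations, through a homomorphism $z:\Lambda_r\to R$. If $\rho(\tau)x=mx$, then $z\circ A=mz$. From $A^2-3A+I=0$ we get $(m-\mu_0)(m-\mu_0^{-1})z=0$. Some value of $z$ is a unit, and so is $m-\mu_0^{-1}$. Hence $m=\mu_0$, and $z$ is a multiple of $a$ on each factor $\Z^2$. The remaining claims hold because $\mu_0-1$ and $c_0$ are units.
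\end{proof}

The next lemma will be used to verify (C1).

\begin{lemma}\label{lem:simple}
Let $M\to B$ be as above. Assume that $\pi$ is generated by images of groups $\Gamma_r$, which are compatible with the projections to $\Gamma_1$ and share the element $\tau$, and by elements of $\ker p_*$ that commute with $\tau$. If distinct real points of $\cR$ near $h$ have distinct linear parts, then \textup{(C1)} holds.
\end{lemma}
\begin{proof}
The group $\pi_1(L)=\ker\chi$ is generated by the lattices $\Lambda_r$ and by the elements commuting with $\tau$ in the statement. The monodromy acts as conjugation by $\tau$. On $H_1(L;\R)$ it is therefore annihilated by $(X-1)(X^2-3X+1)$, so it is diagonalizable. By \eqref{eq:wang}, the algebraic multiplicity of $\mu_0$ is then $\dim H^1_{\omega_2}(M)$, and this is $1$ by \eqref{eq:pairs}.
\end{proof}

\begin{remark}\label{rem:torus}
Multiplying $M$ by a torus adds central generators to $\pi$. By Lemma~\ref{lem:reps}, these act trivially in every lift of the holonomy. So $\Def(\omega)$ and the hypotheses of Lemma~\ref{lem:simple} are unchanged, and it suffices to construct examples in dimensions $6$ and $7$.
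\end{remark}

\subsection{Dimension six}
The following proposition, together with Thm.~\ref{thm:five}, proves Theorem~B.

\begin{prop}\label{prop:six}
For each $n\geq6$, there is a model Lie affine foliation on a closed connected orientable $n$-manifold which satisfies \textup{(C1)} and is not rigid.
\end{prop}
\begin{proof}
Take $W=B_2\times S^1$ and distinct points $q,q'\in S^1$. The ports
\[
S=\{y_1=0\}\times\{q\},\qquad S'=\{y_1=y_0\}\times\{q'\}
\]
are disjoint copies of $B$. The product of $\sigma$ and a rotation carries $S$ to $S'$ over $B$, so it identifies their normal bundles. Let $M$ be the oriented sum. As the ports have codimension $3$, the group $\pi$ is the HNN extension of $\Gamma_2\times\Z$ by a letter $\delta$, subject to
\[
\delta\tau\delta^{-1}=\tau,\qquad\delta\,(y,0)\,\delta^{-1}=(y,y)\quad(y\in\Z^2).
\]
Choose $\gamma_0=(y,0)$ with $y\neq0$. By Lemma~\ref{lem:reps}, a point of $\cR$ near $h$ restricts to $\rho_{(1,x)}$ on $\Gamma_2$, is trivial on the factor $\Z$, and sends $\delta$ to a homothety. The remaining relation says exactly that the ratio of this homothety is $1+x$. So $\Def(\omega)$ is the germ of a line, and the foliation is not rigid by Thm.~\ref{thm:A}. The linear part determines $x$, so (C1) holds by Lemma~\ref{lem:simple}. For $n>6$, use Rem.~\ref{rem:torus}.
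\end{proof}

\subsection{Dimension seven}
To prove Theorem~C, we first rewrite the polynomials $f_1,\dots,f_l$ as a system of equations of the shape
\begin{equation}\label{eq:elem}
x_{i_1}+x_{i_2}=\frac{x_{i_3}}{1+\epsilon x_{i_3}},\qquad\epsilon\in\{0,1\},
\end{equation}
where the indices need not be distinct. Let $Z$ be the germ at $0$ of $\{f_1=\dots=f_l=0\}$.

\begin{lemma}\label{lem:encode}
There is a finite system of equations \eqref{eq:elem} in variables $x_0,\dots,x_N$, with $N\geq k$, such that:
\begin{enumerate}[i)]
\item projection to $(x_1,\dots,x_k)$ maps the germ at $0$ of its solution space isomorphically onto $Z$;
\item it contains the equation $x_0+x_i=x_i$ for every $i$;
\item for each $1\leq i\leq k$, it contains an equation with $\epsilon=1$ and $i_3=i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equations in ii) just say that $x_0=0$. Put $m(x)=x/(1+x)$. Given variables $x$ and $y$, we can adjoin a new variable $w$ equal to $x+y$, $x-y$, $x/2$ or $m(x)$. It suffices to add the equation $x+y=w$, $w+y=x$, $w+w=x$ or $x_0+w=m(x)$, respectively. None of these steps changes the germ. They also give us products, through the following variant of Hua's identity:
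\[
x^2=m\Big(-\frac{m(x)+m(-x)}{2}\Big),\qquad xy=\frac{(x+y)^2-x^2-y^2}{2}.
\]
As $f_j$ has integer coefficients and no constant term, we can thus adjoin a variable $w_j$ equal to $f_j(x_1,\dots,x_k)$. Impose $w_j+w_j=w_j$. For iii), adjoin $m(x_1),\dots,m(x_k)$.
\end{proof}

Next we build a $7$-manifold that performs addition. Let $\iota_1,\iota_2,\iota_3:\Gamma_2\to\Gamma_3$ be the homomorphisms that fix $\tau$ and send $(y_0,y)$ to $(y_0,y,0)$, $(y_0,0,y)$ and $(y_0,y,y)$, respectively.

\begin{lemma}\label{lem:adder}
There is a closed oriented $7$-manifold $W_+$ with a submersion to $B$ and $\pi_1(W_+)=\Gamma_3$, containing disjoint ports $S_1,S_2,S_3$ with the following properties:
\begin{enumerate}[i)]
\item $S_j$ is identified with $B_2$ over $B$, and its inclusion induces $\iota_j$;
\item the normal bundle of $S_j$ is trivial;
\item the meridian of $S_j$ is null-homotopic in $W_+\setminus(S_1\cup S_2\cup S_3)$.
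\end{enumerate}
\end{lemma}
\begin{proof}
Since $\det A>0$, we can isotope $A$, keeping $0\in T$ fixed, to a diffeomorphism $A'$ which is the identity on a disc $U$ around $0$. The map $A'\times A'$ is the identity on $U\times U$, and it preserves the three tori $T\times\{0\}$, $\{0\}\times T$ and the diagonal.

Regard $T$ as an elliptic curve, and blow up the origin of $T\times T$. The proper transforms of the three tori are disjoint and have self-intersection $-1$. On each of them choose a point lying over $U\times U$, and take there the connected sum of pairs with $(\mathbb{CP}^2,\mathbb{CP}^1)$. We obtain a closed oriented $4$-manifold $X$, with $\pi_1(X)=\Z^2\oplus\Z^2$, containing disjoint tori $C_1,C_2,C_3$ of self-intersection $0$. The part $X_0\subset X$ that replaces $U\times U$ is simply connected. Extending $A'\times A'$ by the identity on $X_0$ gives a diffeomorphism $\psi$ of $X$. It preserves each $C_j$, and $\psi|_{C_j}$ is conjugate to $A'$.

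Let $W_+$ be the mapping torus of $A\times\psi$ on $T\times X$, and let $S_j$ be the mapping torus of its restriction to $T\times C_j$. The factor $T$ provides the submersion to $B$. The isotopy from $A'$ to $A$ identifies $S_j$ with $B_2$ over $B$. Joining the base points inside $\{0\}\times X_0$, we obtain $\pi_1(W_+)=\Gamma_3$ and property i).

The normal bundle of $S_j$ is pulled back from the normal bundle of $\T_{\psi|_{C_j}}\cong B$ in $\T_\psi$. The latter is an oriented plane bundle, with Euler number $0$ on the fiber $C_j$. Since $A-I$ is invertible over $\Z$, the Wang sequence shows that $H^2(B;\Z)\to H^2(T;\Z)$ is injective. So the Euler class vanishes, which proves ii).

Finally, a second line in the $j$-th copy of $\mathbb{CP}^2$ is a sphere that meets $C_j$ transversely in one point and misses the other two tori. This proves iii).
\end{proof}

\begin{proof}[Proof of Theorem C]
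By Rem.~\ref{rem:torus}, we may take $n=7$. Fix a system as in Lemma~\ref{lem:encode}.

\step{1}{The manifold.}

For each variable $x_i$, take a copy $W_i$ of $B_2\times S^2$. For each occurrence of $x_i$ in the system, choose a port $B_2\times\{q\}\subset W_i$, using distinct points $q$. For each equation \eqref{eq:elem}, take a copy of $W_+$. Sum its ports $S_1$ and $S_2$ with the corresponding ports of $W_{i_1}$ and $W_{i_2}$, using the identity of $B_2$. Sum $S_3$ with the corresponding port of $W_{i_3}$, using $\sigma^\epsilon$. All the normal bundles are trivial, so these sums exist and can be made oriented. The result is a closed oriented $7$-manifold $M$ with a submersion to $B$.

Form the graph with a vertex for each block and an edge $e$ for each sum. Let $\epsilon_e\in\{0,1\}$ be the exponent of $\sigma$ used at $e$. By Lemma~\ref{lem:encode}~ii), the edges with $\epsilon_e=0$ connect all vertices. So $M$ is connected, and we can fix a spanning tree made of such edges.

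\step{2}{The fundamental group.}

The fundamental group of a block is that of the complement of its ports, modulo the normal closure of the meridians. Each sum identifies a meridian in some $W_i$ with a meridian in a copy of $W_+$. So all meridians are trivial in $M$, by Lemma~\ref{lem:adder}~iii). Van Kampen's theorem now shows that $\pi$ is generated by a copy of $\Gamma_2$ for each variable, a copy of $\Gamma_3$ for each equation, and letters $\delta_e$. The relations are $\delta_e=1$ for $e$ in the tree, and
\begin{equation}\label{eq:rel}
\delta_e\,\iota_j(g)\,\delta_e^{-1}=\sigma^{\epsilon_e}(g)\qquad(g\in\Gamma_2)
\end{equation}
for each edge $e$ joining a port $S_j$ to a block $W_i$. Here the left side uses the group of the equation, and the right side lies in the group of $x_i$. In particular, all vertex groups share the element $\tau$, and each $\delta_e$ commutes with it.

\step{3}{The deformation space.}

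Choose $\gamma_0=(y,0)$, with $y\neq0$, in the group of $x_0$. We determine the points of $\Def(\omega)$ with values in a local real analytic algebra $(R,\mathfrak m)$. By Lemma~\ref{lem:reps}, such a point restricts to $\rho_{(d_i,x_i)}$ on the group of the $i$-th variable, and to some $\rho_{(c_0,c_1,c_2)}$ on the group of each equation. It sends $\delta_e$ to a homothety of ratio $m_e\in1+\mathfrak m$, with $m_e=1$ on the tree. The condition on $\gamma_0$ reads $d_0=1$. Writing $c_3=c_1+c_2$, relation \eqref{eq:rel} becomes
\[
m_e\cdot(c_0,\ c_j)=(d_i+\epsilon_ex_i,\ x_i).
\]
The edges of the tree force all $c_0$ and all $d_i$ to equal $1$. What remains is
\[
m_e=1+\epsilon_ex_i,\qquad c_j=\frac{x_i}{1+\epsilon_ex_i}.
\]
Thus all the data are determined by $x_0,\dots,x_N\in\mathfrak m$. The only constraints are the identities $c_1+c_2=c_3$, and these are precisely the equations \eqref{eq:elem} of our system. This bijection is natural in $R$. By Lemma~\ref{lem:encode}~i), we conclude that $\Def(\omega)\cong Z$.

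By Lemma~\ref{lem:encode}~iii), each of $1+x_1,\dots,1+x_k$ occurs as a ratio $m_e$. Hence a real point near $h$ is determined by its linear part, and (C1) follows from Lemma~\ref{lem:simple}.
\end{proof}

\begin{cor}\label{cor:order}
In each dimension $n\geq7$, there exist the following model Lie affine foliations, all satisfying \textup{(C1)}:
\begin{enumerate}[i)]
\item for every $k\geq1$, a rigid one with $\dim H^1(\cA)=k$;
\item for every $m\geq1$, a rigid one and a non-rigid one whose deformation spaces have isomorphic local rings modulo the $2m$-th power of the maximal ideal.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Theorem~C to $x_1^2+\dots+x_k^2$ for i), and to $x_1^2+x_2^{2m}$ and $x_1^2-x_2^{2m}$ for ii). The claims follow from Thm.~\ref{thm:A}~(b) and the description of the tangent space in \S\ref{subsec:def}.
\end{proof}

\end{document}
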